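\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\G{\mathbf{G}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\hA{\widehat{A}}
\def\hD{\widehat{D}}
\def\hR{\widehat{R}}
\def\hS{\widehat{S}}
\def\hV{\widehat{V}}
\def\hg{\widehat{g}}

\begin{document}

\title[Borel summability along arbitrary trajectories]{On the Borel summability of WKB solutions\\ along arbitrary trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing theorems on the Borel summability of WKB solutions of Schr\"odinger-type equations require a trajectory that keeps a positive distance from the transition points. We remove this requirement, assume no decay of the potential, and obtain bounds that remain uniform as a Stokes curve is approached. For a broad class of equations on compact Riemann surfaces, which contains $w''=u^2f_0(z)w$ for every non-zero rational $f_0$, it follows that the WKB series at a point is Borel summable if and only if the point is not on a Stokes curve. The Voros symbols are Borel summable in every direction without saddle trajectories. Both statements include recurrent trajectories. We also show that the customary pointwise exponential bound on the Borel transform holds precisely when the trajectory approaches the transition points at most exponentially fast. The Lam\'e and Bessel equations illustrate the results and their sharpness.
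\end{abstract}
\maketitle

\section{Introduction and main results}

We consider the differential equation
\begin{equation}\label{Eq0}
\frac{\d^2w}{\d z^2}=u^2f(u,z)w,\qquad f(u,z)=\sum_{j=0}^{J+2}\frac{f_j(z)}{u^j},
\end{equation}
where $u$ is a large parameter and the $f_j$ are analytic. Away from the zeros of $f_0$, the Liouville transformation $\d\xi=f_0^{1/2}\d z$, $w=f_0^{-1/4}W$ gives
\begin{equation}\label{Eq}
\frac{\d^2W}{\d\xi^2}=\big(u^2+u\phi(\xi)+\psi(u,\xi)\big)W,\qquad \psi(u,\xi)=\sum_{j=0}^J\frac{\psi_j(\xi)}{u^j},
\end{equation}
with $\phi=f_1/f_0$, $\psi_0=f_2/f_0-f_0^{-3/4}\d^2f_0^{-1/4}/\d z^2$, and $\psi_j=f_{j+2}/f_0$ for $j\ge1$. We study \eqref{Eq} on a Riemann surface $\G$ on which $\d\xi$ is a holomorphic form without zeros and $\phi,\psi_j$ are holomorphic. Lengths and straight lines refer to the metric $|\d\xi|$. The notation $y+[0,t]\subset\G$ means that the straight segment with initial point $y$ and increment $t$ exists in $\G$. A \emph{trajectory} is a maximal horizontal line, oriented by increasing $\Re\xi$.

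The Riccati equation $S'+S^2=u^2+u\phi+\psi$ has two formal solutions $\hS^\pm=\pm(u+\frac12\phi)+\O(u^{-1})$. The WKB solutions normalised at the initial point of a path $\gamma$ in $\G$ take the values
\begin{equation}\label{WKB}
\exp\int_\gamma\hS^\pm\,\d\xi=\exp\Big(\pm\int_\gamma\big(u+\tfrac12\phi\big)\d\xi\Big)\hA^\pm(\gamma),\qquad \hA^\pm(\gamma)=1+\sum_{n=1}^\infty\frac{\mathsf A_n^\pm(\gamma)}{u^n},
\end{equation}
at its end point. For closed $\gamma$, these are the Voros symbols. The substitution $\xi\to-\xi$ exchanges the two signs, so we state our results for $\hA=\hA^-$. We also consider the logarithmic derivative $\hV(y)=u^{-1}\hS^-(y)$, which does not depend on the normalisation.

To a formal series $\hg=\sum_{n\ge0}g_nu^{-n}$ we attach the two Borel transforms
\[
B(t)=\sum_{n=0}^\infty\frac{g_n}{n!}t^n,\qquad F(t)=B'(t).
\]
Following Borel's original definition, we call $\hg$ \emph{Borel summable} if $B$ converges near $0$, continues analytically along $[0,+\infty)$, and $\e^{-\sigma t}B(t)$ is integrable there for some $\sigma$. The sum is $u\int_0^\infty\e^{-ut}B(t)\d t$. We call $\hg$ \emph{strongly Borel summable} if, moreover, $|F(t)|\le K\e^{\sigma t}$ on $[0,+\infty)$ for some $K$ and $\sigma$. Summability in the direction $\theta$ refers to the ray $\arg t=\theta$.

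Dunster, Lutz and Sch\"afke \cite{DLS} proved strong summability for $\phi\equiv0$ and decaying $\psi$. Nemes \cite[Theorem 1.1]{Nemes1} admitted $\phi\not\equiv0$ and slower decay, and later treated equations of higher order \cite{Nemes2}. Nikolaev \cite{Nikolaev1} replaced decay by boundedness. All these results need a half-strip of positive width around the trajectory that is free of singularities. The theorem of Koike and Sch\"afke, as presented in \cite{Iwaki,IN}, has hypotheses which guarantee such a strip. On a compact Riemann surface, with $f_0\,\d z^2$ having simple zeros, Nikolaev \cite{Nikolaev2} obtained the analytic continuation of the Borel transforms. His summability theorem excludes the directions in which the trajectory is recurrent (``divergent'' in his terminology). When $f_0\,\d z^2$ has no pole of order two or more, the trajectories are recurrent in all but countably many directions. In this setting Fenyes \cite{Fenyes} abelianised uniformly hyperbolic local systems, which is a geometric counterpart of the problem.

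Our aim is to dispense with the strip altogether. We work under the following assumption.

\begin{condition}\label{cond1}
There are constants $c,d>0$ and $0<\rho\le1$, and a (possibly empty) family of disjoint open sets $N_k\subset\G$, with the following properties.
\begin{enumerate}[(i)]
\item A primitive of $\d\xi$ maps $N_k$ as a connected covering, of finite or infinite degree, onto a punctured disc $0<|\xi-\xi_k|<2d$. Paths in $N_k$ that tend to the puncture $\xi_k$ leave every compact subset of $\G$.
\item In $N_k$, we have $|\phi|\le c|\xi-\xi_k|^{\rho-1}$ and $|\phi'|+\sum_j|\psi_j|\le c|\xi-\xi_k|^{-2}$.
\item In $\G_0=\G\setminus\bigcup_kN_k$, we have $|\phi|+|\phi'|+\sum_j|\psi_j|\le c$.
\end{enumerate}
\end{condition}

The condition persists, with a new $c$, when $d$ is decreased. In this way any given compact subset of $\G$ can be placed in $\G_0$. For a path $\gamma$ of length $|\gamma|$, define the open star-shaped set $U(\gamma)$, and define the set $\Gamma$, by
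\[
U(\gamma)=\{t: y+[0,t/2]\subset\G\text{ for all }y\in\gamma\},\qquad \Gamma=\{y\in\G_0:y+[0,+\infty)\subset\G\}.
\]

\begin{theorem}\label{thm1}
Assume Condition \ref{cond1}. There are constants $\sigma$ and $C$, depending only on $c,d,\rho,J$, such that for every path $\gamma$ in $\G_0$ the Borel transforms of $\hA(\gamma)$ are analytic in $U(\gamma)$ and satisfy
\begin{gather}
\int_{U(\gamma)\cap\{\arg t=\theta\}}\e^{-2\sigma|t|}|B(t)|^2|\d t|\le C\e^{C|\gamma|}\qquad(\theta\in\mathbb R),\label{L2}\\
|F(t)|\le \frac{C\e^{C|\gamma|}\e^{(\sigma+1)|t|}}{\min(1,\dist(t,\partial U(\gamma)))^2}\qquad(t\in U(\gamma)).\label{pointwise}
\end{gather}
The same holds for $\hV(y)$, $y\in\G_0$, with $\gamma$ the constant path at $y$. In particular, if $\gamma\subset\Gamma$, then $\hA(\gamma)$ is Borel summable for $\Re u>\sigma$. As a function of the end point of $\gamma$, the resulting sum of \eqref{WKB} solves \eqref{Eq} in the interior of $\Gamma$ and along every horizontal segment in $\Gamma$.
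\end{theorem}

\paragraph{\emph{Remarks.}}
\begin{enumerate}[(i)]
\item A trajectory may enter the sets $N_k$ infinitely often and pass arbitrarily close to the punctures. The bound \eqref{L2} does not depend on how close it comes.
\item Under the hypotheses of \cite{Nemes1}, one may take no $N_k$ at all and let $\G$ consist of the points of the domain $\Delta$ used there that are at least a fixed distance from its boundary. Then \eqref{pointwise} is an exponential bound in a half-strip. The normalisation at infinity and the full half-plane $\Re u>0$ obtained in \cite{Nemes1} rely on decay and are not asserted here. For $\phi\equiv0$, $\psi\equiv-1$, the sum of $\hA(\gamma)$ is $\exp\big((u-\sqrt{u^2-1})\int_\gamma\d\xi\big)$, and both are lost.
\item Some restriction on growth is needed even if there is no singularity; see Section \ref{Section6}.
\end{enumerate}

We call a puncture $\xi_k$ \emph{active} if
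\[
(\xi-\xi_k)^2\psi_0(\xi)\to\nu^2-\tfrac14\quad\text{as }\xi\to\xi_k\text{ in }N_k,\qquad\text{where }\cos(\pi\nu)\ne0.
\]
The next theorem shows that the singularities predicted in \cite[\S7]{Nemes1} are present on the principal sheet at such points. For simple turning points and simple poles, compare \cite{KK,Koike,Voros}.

\begin{theorem}\label{thm2}
Assume Condition \ref{cond1}. If the trajectory from $y\in\G$ runs into an active puncture after a length $\ell$, then the Borel transforms of $\hV(y)$ are analytic along $[0,2\ell)$ and singular at $t=2\ell$.
\end{theorem}

Activity cannot be omitted: for $\phi\equiv0$ and $\psi=2\xi^{-2}$, there is the solution $\e^{-u\xi}(1+1/(u\xi))$.

Now let \eqref{Eq0} be given on a compact Riemann surface, with meromorphic coefficients, $f_0\not\equiv0$, and the usual transformation rule under changes of $z$ (see \cite[\S2.1]{IN}).

\begin{condition}\label{cond2}
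At every point, let $z$ be a local coordinate vanishing there and let $m=\operatorname{ord}f_0$.
\begin{enumerate}[(a)]
\item If $m\le-2$, then $\operatorname{ord}f_j\ge m$ for all $j\ge1$.
\item If $m\ge-1$, then $\operatorname{ord}f_1>\frac m2-1$ and $\operatorname{ord}f_j\ge-2$ for all $j\ge2$.
\end{enumerate}
\end{condition}

Let $\Sigma$ be the compact Riemann surface of the form $\d\xi=f_0^{1/2}\d z$. We obtain $\G$ from $\Sigma$ by removing the points above the zeros of $f_0$ and the poles of the $f_j$. A removed point is an \emph{infinite point} if $m\le-2$, and a \emph{transition point} otherwise. We shall see that Condition \ref{cond1} holds, that the transition points are the punctures, and that
\begin{equation}\label{nu}
\nu=\frac{\sqrt{1+4b}}{m+2},\qquad b=\lim_{z\to0}z^2f_2(z).
\end{equation}
A trajectory is a \emph{Stokes curve} if it ends at a transition point, and a \emph{saddle trajectory} if it also begins at one. For $y$ not on a Stokes curve, let $\delta_y(T)$ be the minimum of $1$ and the distance from $y+[0,T]$ to the transition points.

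\begin{theorem}\label{thm3}
Assume Condition \ref{cond2}.
\begin{enumerate}[(i)]
\item Let $\gamma$ be a path in $\G$ from $\beta$ to $y$ that meets no saddle trajectory, and let $\beta$ not lie on a Stokes curve. If $y$ does not lie on a Stokes curve, then $\hA(\gamma)$ is Borel summable. If $y$ lies on a Stokes curve ending at an active point, then it is not. The Voros symbol of every closed path that meets no saddle trajectory is Borel summable.
\item The series $\hV(y)$ is Borel summable if $y$ does not lie on a Stokes curve. It is strongly Borel summable if, in addition, there is a constant $K$ such that
\begin{equation}\label{Dioph}
\delta_y(T)\ge\e^{-K(1+T)}\qquad(T\ge0).
\end{equation}
If all transition points are active, both sufficient conditions are also necessary.
\item For every path $\gamma$ in $\G$, the series $\hA(\gamma)$ is strongly Borel summable in all directions outside a set of Hausdorff dimension zero.
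\end{enumerate}
\end{theorem}

For $w''=u^2f_0(z)w$ with an arbitrary rational $f_0\not\equiv0$, Condition \ref{cond2} holds automatically. Every transition point is then active, since $\nu=1/(m+2)$ with $m\ne0$. For these equations, part (ii) is therefore a complete criterion with no further hypothesis.

The paper is organised as follows. Section \ref{Section2} relates the Borel transform on a bounded interval to a Riccati equation on a bounded segment. In Section \ref{Section3} we estimate the solutions of this equation uniformly in a half-plane and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{Section4} and \ref{Section5}. Section \ref{Section6} contains two examples and Section \ref{Section7} a short discussion. Throughout, $C$ denotes positive constants independent of $u$, which may change from line to line.

\section{The Borel transform on a bounded interval}\label{Section2}

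Put
\[
\kappa=u+\tfrac12\phi,\qquad \omega=\frac{1}{2u}\Big(\psi+\tfrac12\phi'-\tfrac14\phi^2\Big),\qquad b=\frac{W'+\kappa W}{2u},\qquad a=W-b.
\]
Equation \eqref{Eq} is equivalent to the system
\begin{equation}\label{system}
a'=-(\kappa+\omega)a-(\phi+\omega)b,\qquad b'=\omega a+(\kappa+\omega)b,
\end{equation}
and $R=b/a$ satisfies
\begin{equation}\label{Riccati}
R'=2uR+\mathcal N(R),\qquad \mathcal N(R)=\phi R(1+R)+\omega(1+R)^2.
\end{equation}
Solutions of \eqref{Riccati} are always continued meromorphically by means of \eqref{system}. There is a unique formal solution $\hR$ without constant term, and $\hR=\O(u^{-2})$. Since $W=a(1+R)$, we have, for a path $\gamma$ from $\beta$ to $y$,
\begin{equation}\label{VA}
\hV=-1-\frac{\phi}{2u}+\frac{2\hR}{1+\hR},\qquad
\hA(\gamma)=\frac{1+\hR(y)}{1+\hR(\beta)}\exp\Big(-\int_\gamma\big(\phi\hR+\omega(1+\hR)\big)\d\xi\Big).
\end{equation}

We call a formal series $\hg$ \emph{$T$-regular} if $F$ is analytic in a neighbourhood of $[0,T]$. Let $\sigma\ge1$, and let $g$ be bounded and holomorphic in $\Re u\ge\sigma$, with supremum norm $\|g\|$. We say that $g$ \emph{represents} the $T$-regular series $\hg$ \emph{up to $T$} if
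\begin{equation}\label{repr}
g(u)=g_0+\int_0^T\e^{-ut}F(t)\d t+\O(\e^{-T\Re u})\qquad(\Re u\ge\sigma).
\end{equation}
As $g$ is bounded, it suffices to check \eqref{repr} for large $\Re u$.

\begin{lemma}\label{lemma1}
\textup{(i)} Relation \eqref{repr} holds if and only if the inverse Laplace transform of $g(u)/u$ equals $B$ almost everywhere on $[0,T]$. In that case
\begin{equation}\label{Plancherel}
\int_0^T\e^{-2\sigma t}|B(t)|^2\d t\le\frac{\|g\|^2}{2\sigma},
\end{equation}
and, for $\Re u>\sigma$,
\begin{equation}\label{tail}
\Big|g(u)-u\int_0^T\e^{-ut}B(t)\d t\Big|\le\frac{|u|\,\|g\|\,\e^{-(\Re u-\sigma)T}}{2\sqrt{\sigma(\Re u-\sigma)}}.
\end{equation}
\textup{(ii)} Sums and products preserve $T$-regularity and representation. If $\Phi$ is holomorphic near $g_0$ and $\hg$ is $T$-regular, then so is $\Phi(\hg)$. If also $g$ represents $\hg$ and $\Phi(g)$ is bounded and holomorphic in $\Re u\ge\sigma$, then $\Phi(g)$ represents $\Phi(\hg)$.
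\end{lemma}

\begin{proof}
(i) Let $h=g-g_0-\int_0^T\e^{-ut}F\,\d t$. The function $(g-h)/u$ is the Laplace transform of $B(\min(t,T))$. By the Paley--Wiener theorem, the second property therefore means that $\e^{Tu}h/u$ belongs to the Hardy space $H^2$ of the half-plane. This is clear if $\e^{Tu}h$ is bounded. Conversely, it gives $\e^{Tu}h=\O(|u|)$ for $\Re u\ge\sigma+1$. As $\e^{Tu}h$ is bounded for $\sigma\le\Re u\le\sigma+1$, it is bounded throughout by the Phragm\'en--Lindel\"of principle. Plancherel's theorem bounds the integral in \eqref{Plancherel}, taken for the whole inverse transform over $[0,\infty)$, by $\|g\|^2/(2\sigma)$. The Cauchy--Schwarz inequality then gives \eqref{tail}.

(ii) Products correspond to convolutions, and the part of a convolution beyond $t=T$ contributes $\O(\e^{-T\Re u})$. Let $\Phi(g_0+x)=\sum_n c_nx^n$. On a convex neighbourhood of $[0,T]$ where $|F|\le M$, we have $|F^{*n}(t)|\le M^n|t|^{n-1}/(n-1)!$. Thus $\sum_{n\ge1}c_nF^{*n}$ converges there, and $\Phi(\hg)$ is $T$-regular. If $F$ is replaced by $0$ beyond $T$, this series also converges in $L^1(\e^{-\sigma_1t}\d t)$ for large $\sigma_1$. This gives \eqref{repr} for $\Phi(g)$ when $\Re u$ is large.
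\end{proof}

The proof of the next lemma uses the integral equation in the Borel plane that underlies \cite{DLS,Nemes1,Nikolaev1}; see also \cite{Iwaki}. The second assertion is an analogue of Simon's local representation of the Weyl function \cite{Simon}.

\begin{lemma}\label{lemma2}
Let $Y\subset\G$ be compact, with $y+[0,L]\subset\G$ for all $y\in Y$. Then $\hR(y)$ is $2L$-regular, and its transform $F(t,y)$ is holomorphic near $[0,2L]\times Y$. If, for all $u$ with $\Re u\ge\sigma_1\ge1$, a solution of \eqref{Riccati} satisfies $|R|\le\frac12$ on $y+[0,L]$, then
\[
R(u,y)=\int_0^{2L}\e^{-ut}F(t,y)\d t+\O(\e^{-2L\Re u}),
\]
uniformly for $y\in Y$ and $\Re u\ge\sigma_1$.
\end{lemma}

\begin{proof}
Identify a neighbourhood of $y+[0,L]$ with a bounded convex neighbourhood $\Omega$ of $[0,L]$ on which the coefficients are bounded. Write $\omega=\int_0^\infty\e^{-ut}X(t,\xi)\d t$, where $X$ is a polynomial in $t$. The Borel transform of \eqref{Riccati} is
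\[
F_\xi-2F_t=\mathcal M[F]:=\phi(F+F*F)+X+2X*F+X*F*F,\qquad F(0,\xi)=0,
\]
which is equivalent to
\[
F(t,\xi)=-\frac12\int_0^t\mathcal M[F]\big(s,\xi+\tfrac12(t-s)\big)\d s.
\]
The right-hand side acts on holomorphic functions on $\{(t,\xi):\xi,\ \xi+\frac12t\in\Omega\}$. In the norm $\sup\e^{-\lambda|t|}|F|$, convolution is bounded uniformly in $\lambda>0$, and the integration gains a factor $1/\lambda$. For large $\lambda$ we therefore have a contraction of the unit ball. The Taylor coefficients of the fixed point obey the recursion that determines $\hR$. This proves the first assertion.

For $0\le x\le L$, put $P(x)=\int_0^{2(L-x)}\e^{-ut}F(t,x)\d t$. Integration by parts gives
\[
P'-2uP=\int_0^{2(L-x)}\e^{-ut}\mathcal M[F]\,\d t=\mathcal N(P)+\O(\e^{-2(L-x)\Re u}).
\]
Hence $E(x)=\e^{2u(L-x)}(R-P)$ satisfies $|E'|\le C(1+|E|)$ and $|E(L)|\le\frac12$. By Gronwall's inequality, $E(0)$ is bounded. The constants are uniform in $y$ by compactness.
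\end{proof}

\section{Borel summability of the WKB solutions}\label{Section3}

We use progressive paths, as in \cite[Ch.~6]{Olver}, but choose them separately for each $u$. For a polygonal path $\mathscr P$ from $y$ to $p$ and $h\in\{\phi,\omega\}$, let
\[
I_h=\sup_{\eta\in\mathscr P}\int_\eta^p\big|\e^{-2u(\xi-\eta)}h(\xi)\,\d\xi\big|.
\]
We call $\mathscr P$ \emph{admissible} for $u$ if $\Re(u\xi)$ is non-decreasing along it and $I_\phi,I_\omega\le\frac1{16}$.

\begin{lemma}\label{lemma3}
On an admissible path, every solution of \eqref{Riccati} with $|R(p)|\le\frac14$ satisfies $|R|\le\min(\frac12,2|R(p)|+3I_\omega)$. For two such solutions,
\begin{equation}\label{diff}
R_1(y)-R_2(y)=\big(R_1(p)-R_2(p)\big)\e^{-2u(p-y)+E},\qquad|E|\le\int_{\mathscr P}(2|\phi|+3|\omega|)|\d\xi|.
\end{equation}
\end{lemma}

\begin{proof}
We have $R(\eta)=\e^{-2u(p-\eta)}R(p)-\int_\eta^p\e^{-2u(\xi-\eta)}\mathcal N(R)\d\xi$. If $M=\sup|R|\le\frac12$ on a terminal part of the path, then $M\le|R(p)|+\frac3{32}M+\frac94I_\omega$. Hence $M\le\frac{32}{29}(|R(p)|+\frac94I_\omega)<\frac12$, and the first claim follows by continuity. For the second, integrate
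\[
(R_1-R_2)'=\big(2u+\phi(1+R_1+R_2)+\omega(2+R_1+R_2)\big)(R_1-R_2).\qedhere
\]
\end{proof}

Let $Q_k$ be the part of $N_k$ above the square $|\Re(\xi-\xi_k)|<d$, $|\Im(\xi-\xi_k)|<d$. A horizontal segment whose ends lie outside all the $Q_k$ meets them in full chords of length $2d$, which we call \emph{crossings}. Consecutive crossings are more than $d$ apart. We also allow a crossing aimed exactly at the puncture, with the convention that it passes above it.

Normalise $\xi_k=0$, and consider a crossing from $-d+\im\delta$ to $d+\im\delta$ with $0\le\delta<d$. Replace it by the two segments that join its ends to
\[
\im(\delta+\eps),\qquad \eps=\frac{d\,\Re u}{2|u|}.
\]
For crossings below the puncture, use the mirror image. These detours stay in $N_k$ and do not change the homotopy class of the path. Denote the modified path by $\mathscr P_u$.

\begin{lemma}\label{lemma4}
There is a $\sigma\ge\max(1,3c)$, depending only on $c,d,\rho,J$, such that $\mathscr P_u$ is admissible whenever $\Re u\ge\sigma$. On each detour,
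\begin{equation}\label{detour}
\int|\phi\,\d\xi|\le C,\qquad\int|\omega\,\d\xi|\le C\min\Big(\frac1{\Re u},\frac1{|u\delta|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The path is a graph over $x=\Re\xi$ with slope at most $\Re u/(2|u|)\le\frac12$ in modulus. Therefore
\[
\frac{\d}{\d x}\Re(u\xi)\ge\Re u-|\Im u|\frac{\Re u}{2|u|}\ge\frac12\Re u,
\]
and the weight in $I_h$ is at most $\e^{-(x-\Re\eta)\Re u}$. Off the detours, $|\phi|\le C$ and $|\omega|\le C/|u|$. On a detour, $|\xi|\ge\max(|x|,|\delta|,\eps/2)$, $|\phi|\le c|x|^{\rho-1}$ and $|\omega|\le C|u|^{-1}|\xi|^{-2}$. As $|u|\eps=\frac12d\,\Re u$, this gives \eqref{detour}. Moreover,
\[
\int_{x_0}^\infty\e^{-(x-x_0)\Re u}|x|^{\rho-1}\d x\le C(\Re u)^{-\rho}
\]
for every real $x_0$. Successive detours carry geometrically decreasing weights. Summing over them, we find $I_\phi\le C(\Re u)^{-\rho}$ and $I_\omega\le C/\Re u$, which proves admissibility.
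\end{proof}

Let $\G^\mp(L)$ be the open set of points $y$ with $y+[0,\pm L]\subset\G$. Given $y\in\G_0\cap\G^-(L)$, take the segment $y+[0,L]$ and, if it ends in some $Q_k$, prolong it to the end of the crossing. Let $R_L(u,y)$ be the value at $y$ of the solution of \eqref{Riccati} that vanishes at the end of this segment. By Lemmas \ref{lemma3} and \ref{lemma4},
\begin{equation}\label{quarter}
|R_L(u,y)|\le\tfrac14\qquad(\Re u\ge\sigma).
\end{equation}
The function $R_L$ is measurable in $y$. It is holomorphic in $u$, because it is the ratio $b/a$ for a solution of \eqref{system} along a path independent of $u$.

We claim that $R_L(\cdot,y)$ represents $\hR(y)$ up to $2L$, uniformly for $y$ in compact subsets of $\G_0\cap\G^-(L)$. Indeed, decrease $d$ until the segments $y+[0,L]$ in question meet no $N_k$, and apply Lemma \ref{lemma4} with the new $d$. For all sufficiently large $\Re u$, the same solution is then bounded by $\frac14$ on the straight segment $y+[0,L]$, and Lemma \ref{lemma2} applies.

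The substitution $\xi\to-\xi$ gives a series $\hR^+$ and functions $R_L^+$ on $\G_0\cap\G^+(L)$ with the same properties. Put
\begin{equation}\label{D}
\hD=\frac{\hS^+-\hS^-}{2u}=1+\frac\phi{2u}-\frac{\hR}{1+\hR}-\frac{\hR^+}{1+\hR^+}.
\end{equation}
Subtracting the Riccati equations for $\hS^\pm$ gives $\hD'=-(\hS^++\hS^-)\hD$ (cf.\ \cite[\S2]{KT}). Hence, for an arc $\gamma'$ from $y_1$ to $y_2$,
\begin{equation}\label{switch}
\hA(\gamma')=\frac{\hD(y_1)}{\hD(y_2)\hA^+(\gamma')}.
\end{equation}
This identity will allow paths to cross Stokes curves.

\begin{lemma}\label{lemma5}
Let $\gamma\subset\G_0$ consist of $n$ arcs. Suppose that each of them either lies in $\G^-(L)$, or lies in $\G^+(L)$ and has both ends in $\G^-(L)$. Then $\hA(\gamma)$ is $2L$-regular and is represented up to $2L$ by a function $g$ with $\|g\|\le C^n\e^{C|\gamma|}$. Here $C$ depends only on $c,d,\rho,J$.
\end{lemma}

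\begin{proof}
On an arc $\gamma'$ of the first kind, replace $\hR$ by $R_L$ in \eqref{VA}. By \eqref{quarter}, the resulting function and its reciprocal are bounded by $2\e^{C|\gamma'|}$. It represents $\hA(\gamma')$, by Lemma \ref{lemma1} and the uniformity in $y$ noted above. On an arc of the second kind, the same applies to $\hA^+(\gamma')$. At the ends of such an arc, \eqref{D} shows that $\hD$ is represented by a function $D$ with $|D-1|\le\frac16+\frac13+\frac13$. Now use \eqref{switch}, and multiply over the arcs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Replacing $(\xi,u)$ by $(\e^{-\im\theta}\xi,\e^{\im\theta}u)$ preserves the form of \eqref{Eq} and the constants in Condition \ref{cond1}, and it replaces $B(t)$ by $B(\e^{\im\theta}t)$. It is therefore enough to consider the positive real axis. If $2L\in U(\gamma)$, then Lemma \ref{lemma5} applies with $n=1$. This gives the analytic continuation and, by \eqref{Plancherel}, the bound \eqref{L2}. If the disc of radius $r\le1$ about $t$ lies in $U(\gamma)$, then
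\begin{equation}\label{area}
|B'(t)|^2\le\frac{2}{\pi r^4}\iint_{|s-t|<r}|B(s)|^2\,\d\Re s\,\d\Im s.
\end{equation}
In polar coordinates about the origin, \eqref{L2} now yields \eqref{pointwise}. The argument for $\hV(y)$ is the same, by \eqref{VA} and \eqref{quarter}.

Fix $u$ with $\Re u>\sigma$. By \eqref{tail}, $R_L(u,y)$ tends to the Borel sum $R(u,y)$ of $\hR(y)$ as $L\to\infty$, uniformly on $\Gamma$. Taking a common terminal point, we see that $R$ solves \eqref{Riccati} along horizontal segments in $\Gamma$. In the interior of $\Gamma$ it is holomorphic, being a uniform limit of truncated Borel integrals. Again by \eqref{tail}, the Borel sum of $\hA(\gamma)$ is given by \eqref{VA} with $R$ in place of $\hR$. The last assertion follows from \eqref{system}.
\end{proof}

\section{Singularities of the Borel transforms}\label{Section4}

The following lower bound expresses that an active puncture reflects all frequencies up to the reciprocal of the distance at which it is passed.

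Let $\xi_k=0$ be active, and let $[-\ell,0)$, $\ell\ge d$, be a segment in $\G$ that reaches the puncture along $\arg\xi=\pi$. Suppose that it meets $\bigcup_j N_j$ only in its final part $|\xi|<2d$. For small $\delta\ge0$, join $y_\delta=-\ell+\im\delta$ to $p_\delta=d+\im\delta$ horizontally, passing above the puncture.

\begin{lemma}\label{lemma6}
There are $c_0>0$ and $\sigma_0$ such that for every $\sigma\ge\sigma_0$ there is an $M$ with the following property. If $u=\sigma+\im\tau$, $\tau\ge M$ and $\tau\delta\le1/M$, then every solution of \eqref{Riccati} with $|R(p_\delta)|\le\frac14$ satisfies
\[
|R(y_\delta)|\ge c_0\e^{-2\sigma\ell}.
\]
The same holds for segments below the puncture, with $-\tau$ in place of $\tau$.
\end{lemma}

\begin{proof}
The last statement follows from the first by complex conjugation. In this proof, $C$ is independent of $\sigma$. By \eqref{diff} and \eqref{detour}, replacing $R(p_\delta)$ by $0$ changes $R(y_\delta)$ by at most $C\e^{-2\sigma(\ell+d)}$. We may thus assume that $R(p_\delta)=0$. Fix a large $\sigma$ and consider any sequence along which $\tau\to+\infty$ and $\tau\delta\to0$. It suffices to bound $\liminf\e^{2\sigma\ell}|R(y_\delta)|$ from below by a positive number that depends neither on $\sigma$ nor on the sequence.

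Put $\zeta=u\xi$, so that $\arg\zeta-\arg\xi\to\frac\pi2$. Locally uniformly on the Riemann surface of $\log\zeta$, we have $\phi/u\to0$. Hence also $\phi'/u^2\to0$, and $2\omega/u\to(\nu^2-\frac14)\zeta^{-2}$. In the variable $\zeta$, the system \eqref{system} therefore converges to the one belonging to
\begin{equation}\label{Bessel}
W_{\zeta\zeta}=\Big(1+\frac{\nu^2-\frac14}{\zeta^2}\Big)W,\qquad R=\frac{W+W_\zeta}{W-W_\zeta}.
\end{equation}
Let $R^*$ be the solution of \eqref{Riccati} that vanishes at the point $q$ with $uq=d|u|\e^{2\pi\im}$. After normalising the corresponding vectors $(a,b)$ and passing to a subsequence, we may assume that $R$ and $R^*$ converge to solutions of \eqref{Bessel}.

We first identify these limits. For large $s$, the segment from $s/|u|+\im\delta$ to $p_\delta$ has $I_\phi\le C\sigma^{-\rho}$ and $I_\omega\le C/s$. By Lemma \ref{lemma3}, the limit of $R$ is $\O(1/s)$ at $\zeta=\im s$. By the large-argument asymptotics of Bessel functions \cite[\S10.40]{DLMF}, it therefore comes from $W_1=\zeta^{1/2}K_\nu(\zeta)$. Applying Lemma \ref{lemma3} to the segment from $\zeta=s\e^{2\pi\im}$ to $uq$, we find in the same way that the limit of $R^*$ comes from $W_2=\zeta^{1/2}K_\nu(\zeta\e^{-2\pi\im})$. By \cite[Eqs.~10.34.2 and 10.28.2]{DLMF}, the two functions
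\[
K_\nu(s\e^{\pm\pi\im})=\e^{\mp\nu\pi\im}K_\nu(s)\mp\pi\im I_\nu(s)
\]
have Wronskian $2\pi\im\cos(\pi\nu)/s\ne0$. Thus $W_1$ and $W_2$ are independent, while both are asymptotic to multiples of $\e^{-\zeta}$ on $\arg\zeta=\pi$. Let $\eta$ be the point with $u\eta=s\e^{\pi\im}$. For large fixed $s$, the limits of $R(\eta)$ and $R^*(\eta)$ are consequently distinct and less than $\frac14$ in modulus. They do not depend on $\sigma$.

Next, join $y_\delta$ to $-d+\im\delta$ and then to $\eta$ by straight segments. If $\sigma d\ge2s$, then $\Re(u\xi)$ increases along this path at a rate of at least $\sigma/4$ per unit length. Since $\eta\sim\im s/\tau$, the second segment is nearly orthogonal to $\eta$. On it we therefore have $|\xi|\ge\frac12\max(|\xi-\eta|,s/|u|)$. It follows that
\[
I_\phi\le C\sigma^{-\rho},\qquad\int|\phi\,\d\xi|\le C,\qquad\int|\omega\,\d\xi|\le C/s+o(1).
\]
Fix $s$, and then $\sigma_0$, so large that the path is admissible. As $\Re(u(\eta-y_\delta))=\sigma\ell-s+o(1)$, formula \eqref{diff} gives
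\[
\liminf|R(y_\delta)-R^*(y_\delta)|\ge c_1\e^{-2\sigma\ell},
\]
with $c_1>0$ independent of $\sigma$ and of the sequence.

Finally, join $y_\delta$ to $-d+\im\delta$ and then to $q$, noting that $q\to d\e^{3\pi\im/2}$. This path stays at a distance of at least $d/2$ from the puncture, and $\Re(u\xi)$ increases along it at a rate of at least $\sigma$. It is thus admissible, with $I_\omega=\O(1/\tau)$. Hence $R^*(y_\delta)\to0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Decrease $d$ so that $y\in\G_0$ and we are in the setting of Lemma \ref{lemma6}, with $y=y_0$. Analyticity along $[0,2\ell)$ follows from Theorem \ref{thm1}. Suppose that $t=2\ell$ is not singular. By \eqref{VA} and Lemma \ref{lemma1}, $\hR(y)$ is then $T$-regular for some $T\in(2\ell,2\ell+2d)$. Let $B$ and $F$ be its transforms.

For small $\theta>0$, the segment $y+[0,\frac12T\e^{\im\theta}]$ lies in $\G$ and passes above the puncture. Let $g_\theta(u)$ be the function $R_{T/2}(u,y)$ of the equation rotated by $\theta$. Then $|g_\theta|\le\frac14$ for $\Re u\ge\sigma$, and the inverse Laplace transform of $g_\theta/u$ equals $B(\e^{\im\theta}t)$ on $[0,T]$. As $\theta\to0$, the functions $g_\theta$ converge pointwise to $g(u)=R(u,y)$, where $R$ is the solution with $R(p_0)=0$, continued above the puncture. By dominated convergence, $g_\theta/u\to g/u$ in $H^2$. Lemma \ref{lemma1}(i) shows that $g$ represents $\hR(y)$ up to $T$. By \eqref{repr} and the Riemann--Lebesgue lemma,
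\[
\limsup_{\tau\to+\infty}|g(\sigma'+\im\tau)|\le C\e^{-\sigma'T}
\]
for all $\sigma'\ge\sigma$, with $C$ independent of $\sigma'$. Since $T>2\ell$, this contradicts Lemma \ref{lemma6} with $\delta=0$ when $\sigma'$ is large.
\end{proof}

\section{Equations on compact Riemann surfaces}\label{Section5}

We first verify Condition \ref{cond1}. Near an infinite point, Condition \ref{cond2}(a) makes $\phi$, $\phi'=f_0^{-1/2}\d\phi/\d z$ and the $\psi_j$ bounded. Such a point is at infinite distance, so a straight line can leave $\G$ in finite time only through a transition point. Near a transition point, $\xi-\xi_k$ is asymptotic to a multiple of $z^{(m+2)/2}$, and small punctured metric discs serve as the $N_k$. Condition \ref{cond2}(b) gives the required bounds there, and a direct computation of $\psi_0$ gives \eqref{nu}. The remaining part of $\G$ is relatively compact.

The series $\hA(\gamma)$ depends only on the homotopy class of $\gamma$. There are finitely many horizontal saddle trajectories, and their union is closed in $\G$. After a small deformation, we may therefore assume that $\gamma$ is a polygon with no horizontal side. We choose $d$ so that $\gamma\subset\G_0$.

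\begin{lemma}\label{lemma7}
There is a constant $C$, depending on $\gamma$, with the following property. Let $L>0$, and let the direction $\theta$ be parallel to no side of $\gamma$. Suppose that the segments of length $L$ and direction $\theta$ from the two ends of $\gamma$ lie in $\G$. Suppose also that $\gamma$ meets no segment of direction $\theta$ and length at most $2L$ that joins transition points. Then the transform $B$ of $\hA(\gamma)$ is analytic along $[0,2L\e^{\im\theta}]$, and
\[
\int_0^{2L}|B(\e^{\im\theta}t)|^2\d t\le\e^{C(1+L)}.
\]
\end{lemma}

\begin{proof}
Rotate so that $\theta=0$. The points of $\gamma$ outside $\G^-(L)$ lie on the final segments, of length at most $L$, of the Stokes curves. The number of these curves is finite and independent of $\theta$. Subdivide $\gamma$ so that each side lies in a flat disc of radius $r$ whose concentric disc of radius $2r$ is embedded in $\G$. A trajectory must travel at least the distance $r$ between two intersections with the same side. Hence $\gamma$ has at most $C(1+L)$ points outside $\G^-(L)$. By hypothesis, none of them is an end of $\gamma$, and all of them belong to $\G^+(L)$. Enclose each in a short arc contained in $\G^+(L)$. Lemma \ref{lemma5} then applies with $n\le C(1+L)$, and \eqref{Plancherel} gives the bound.
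\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(i)}]
If neither $\beta$ nor $y$ lies on a Stokes curve, then Lemma \ref{lemma7} applies with $\theta=0$ for every $L$. Thus $\e^{-\sigma't}B(t)$ is integrable for large $\sigma'$. Only countably many points of $\gamma$ lie on Stokes curves. For a closed path, $\hA(\gamma)$ does not depend on the base point, which we may therefore choose off these curves.

Suppose now that the trajectory from $y$ reaches an active point after a length $\ell$, and fix $T>2\ell$. As this trajectory is not a saddle trajectory, $y\in\G^+(T/2)$. Split $\gamma$ into arcs $\gamma_1$ and $\gamma_2$ at a point $y_1$ that lies on no Stokes curve and is so close to $y$ that $\gamma_2\subset\G^+(T/2)$. By \eqref{switch},
\[
\hA(\gamma)\hD(y)=\frac{\hA(\gamma_1)\hD(y_1)}{\hA^+(\gamma_2)},
\]
and the right-hand side is $T$-regular. If $\hA(\gamma)$ were $T$-regular, then $\hD(y)$ would be too. Since $\hR^+(y)$ is $T$-regular, \eqref{D} and \eqref{VA} would make $\hV(y)$ $T$-regular, contrary to Theorem \ref{thm2}.
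\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(ii)}]
The statements on Borel summability follow from Theorems \ref{thm1} and \ref{thm2}. For $t\ge0$, the disc of radius $2\delta_y(t/2)$ about $t$ lies in $U(\{y\})$. Hence \eqref{Dioph} and \eqref{pointwise} imply strong summability.

Conversely, suppose that all transition points are active and that $\hV(y)$ is strongly Borel summable. Then $y$ lies on no Stokes curve. Fix a line $u=\sigma'+\im\tau$ with $\sigma'$ large; the constants below may depend on $\sigma'$. Let $R$ be the solution of \eqref{Riccati} whose value at $y$ is $\lim_{L\to\infty}R_L(u,y)$. By Lemmas \ref{lemma3} and \ref{lemma4} and passage to the limit, $|R|\le\frac14$ at all points of $y+[0,\infty)$ outside the $Q_k$.

Divide this half-line by points $y_0=y,y_1,y_2,\dots$ into crossings and pieces outside the $Q_k$, each of length at most $2d$. We do this so that at most $C(1+T)$ pieces meet $y+[0,T]$. If $[y_j,y_{j+1}]$ is a crossing, let $\delta_j>0$ be its distance from the puncture; otherwise let $\delta_j=d$. Put
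\[
n_j=\Big(\int_{-\infty}^{\infty}|R(\sigma'+\im\tau,y_j)|^2\d\tau\Big)^{1/2}.
\]
By \eqref{VA}, the function $2R/(1+R)-\phi/(2u)$ at $y$ is the Laplace transform of the transform $F$ of $\hV(y)$. As $F$ is exponentially bounded, Plancherel's theorem gives $n_0<\infty$.

Let $R^0$ be the solution that vanishes at $y_{j+1}$. By Lemma \ref{lemma3} and \eqref{detour}, we have $|R^0(u,y_j)|\le C\min(1,1/(|u|\delta_j))$. By \eqref{diff}, $|R(u,y_{j+1})|\le C|R(u,y_j)-R^0(u,y_j)|$. Consequently,
\begin{equation}\label{upper}
n_{j+1}\le C\big(n_j+\delta_j^{-1/2}\big).
\end{equation}
On the other hand, apply Lemma \ref{lemma6} with $\ell=d$ to each crossing. There are only finitely many transition points and directions of approach, so the constants can be chosen uniformly. We get $n_j^2\ge c_0^2\e^{-4\sigma'd}\big(1/(M\delta_j)-M\big)$, whence
\begin{equation}\label{lower}
\delta_j^{-1/2}\le C(1+n_j).
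\end{equation}
This is trivially true for the other pieces as well. Together, \eqref{upper} and \eqref{lower} give $1+n_{j+1}\le C(1+n_j)$. Thus $n_j$ grows at most exponentially in $j$, and by \eqref{lower} so does $1/\delta_j$. This proves \eqref{Dioph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(iii)}]
Let $\Sigma'$ be $\Sigma$ without its infinite points, and let $Z$ consist of the transition points and the ends of $\gamma$. The group $H_1(\Sigma',Z;\mathbb Z)$ is free of some finite rank $h$. Its real dual is spanned by smooth closed $1$-forms that vanish near $Z$ and are constant multiples of $\d\arg z$ near each infinite point. These forms are bounded in the metric $|\d\xi|$. Straight segments of length at most $T$ with both ends in $Z$ therefore represent $\O(T^h)$ homology classes, for $T\ge1$. The class determines $\int\d\xi$, so the set $\Theta_T$ of their directions has $\O(T^h)$ elements.

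Discard the directions in $\bigcup_T\Theta_T$, those parallel to a side of $\gamma$, and those lying within $\e^{-T}$ of $\Theta_T$ for infinitely many integers $T$. Since $\sum_TT^h\e^{-sT}<\infty$ for every $s>0$, the discarded set has Hausdorff dimension zero. For any remaining $\theta_0$ there is a $c_1>0$ such that, for every integer $T\ge1$, Lemma \ref{lemma7} applies with $L=T/2$ to all $\theta$ with $|\theta-\theta_0|<c_1\e^{-T}$. Given $t=r\e^{\im\theta_0}$ with $r\ge1$, take $T=\lceil r\rceil+1$. The corresponding sector of radius $T$ contains the disc about $t$ of radius $c_2\e^{-T}$, with $c_2>0$ fixed. Now \eqref{area} gives $|F(t)|\le\e^{C(1+r)}$.
\end{proof}

\section{Applications}\label{Section6}

\subsection{The Lam\'e equation}
Let $\wp$ be the Weierstrass function of a lattice $\Lambda$ that contains no non-zero real number. For $\lambda\in\mathbb C\setminus\mathbb Z$, consider
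\[
\frac{\d^2W}{\d\xi^2}=\big(u^2+\lambda(\lambda+1)\wp(\xi)\big)W.
\]
Every horizontal half-line is dense in $\mathbb C/\Lambda$. Thus no horizontal half-strip is free of poles, and the theorems of \cite{DLS,Nemes1,Nikolaev1} apply at no point. On the torus, Condition \ref{cond2} holds. The only transition point has $\nu=\lambda+\frac12$ and is active, and there is no saddle trajectory.

By Theorem \ref{thm3}, the series for the Floquet multipliers along all periods are Borel summable. The series $\hV(y)$ is Borel summable exactly when $y+[0,\infty)$ misses $\Lambda$. By Theorem \ref{thm2}, applied in all directions, its Borel transforms are singular at $2(p-y)$ for each $p\in\Lambda$ visible from $y$. Such points come arbitrarily close to the positive real axis, so the transforms are analytic in no half-strip around it.

The points $y$ with $\dist(y+[0,T],\Lambda)<\e^{-T^2}$ for infinitely many integers $T$ form a $G_\delta$ set. This set is dense, because it contains the Stokes curves. Removing these countably many curves leaves a residual set on which $\hV(y)$ is Borel summable but not strongly so. Hence ``Borel summable off the Stokes curves'' is true in Borel's sense and false in the strong sense.

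\subsection{The Bessel equation}
The function $z^{1/2}J_u(z)$ satisfies \eqref{Eq0} with $f_0=z^{-2}$, $f_1=0$ and $f_2=-1-\frac14z^{-2}$. Here $\xi=\log z$, $\phi\equiv0$ and $\psi=-\e^{2\xi}$. There is no transition point, and Condition \ref{cond2} is violated only at $z=\infty$. It was noted in \cite[\S6.2]{Nemes1} that the hypotheses of that paper fail for this equation. We show that summability itself fails.

A formal solution is $\e^{-u\xi}\hg_z$, where
\[
\hg_z=\sum_{k=0}^\infty\frac{(z^2/4)^k}{k!\,(u-1)\cdots(u-k)}
\]
is expanded in powers of $1/u$. The Laplace transform of $(\e^t-1)^k$ is $k!/(u(u-1)\cdots(u-k))$, so $\hg_z$ has the transform $B_z(t)=I_0\big(z\sqrt{\e^t-1}\big)$. Let $0<z_0<z_1$, and let $\gamma$ be the real segment from $\log z_0$ to $\log z_1$. Then $\hg_{z_1}=\hA(\gamma)\hg_{z_0}$, that is, $B_{z_1}=B+B*B_{z_0}'$, where $B$ belongs to $\hA(\gamma)$. Since $B_{z_0}'\ge0$, Borel summability of $\hA(\gamma)$ would imply
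\[
\int_0^TB_{z_1}(t)\d t\le C\e^{\sigma T}B_{z_0}(T).
\]
The logarithms of the two sides are asymptotic to $z_1\e^{T/2}$ and $z_0\e^{T/2}$, which is a contradiction. Thus neither Condition \ref{cond1}(iii) nor Condition \ref{cond2}(a) can be omitted.

\section{Discussion}\label{Section7}

We have shown that a trajectory which misses the transition points yields a Borel summable WKB series, however closely it passes them. The distance to these points matters only for pointwise bounds, and \eqref{Dioph} describes its effect exactly. The key step was the detour of height proportional to $\Re u/|u|$ in Lemma \ref{lemma4}, which keeps the path progressive throughout a half-plane.

Some questions remain. We have not shown that Condition \ref{cond2}(b) is necessary. It excludes, for instance, a double zero of $f_0$ at which $f_1\ne0$. Theorem \ref{thm1} still covers such equations along trajectories that keep away from these points, since their neighbourhoods can be removed from $\G$. For $\hA(\gamma)$, as opposed to $\hV(y)$, we have proved strong summability outside a zero-dimensional set of directions, but not an exact criterion. Finally, paths that cross a saddle trajectory are subject to the Stokes phenomenon described in \cite{DDP}. It would be interesting to use the uniform bounds obtained here to study these jumps when the saddle directions are dense.

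\end{document}
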